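\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathcal{P}}

\begin{document}
\title[Convex bicombings]{Convex bicombings for mapping class groups via stopped flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bicombing on a metric space selects a geodesic for each pair of points. It is consistent if subsegments of selected geodesics are selected, and convex if the distance between any two selected geodesics is a convex function. Mapping class groups act metrically properly and coboundedly on injective metric spaces, which carry equivariant bicombings with the weaker conical property. D.~Descombes and U.~Lang asked whether conical bicombings can be improved to consistent convex ones. We study this question equivariantly and without local compactness. We prove that the ultrapower of any injective space has a consistent convex bicombing which is equivariant under all isometries of that space. Hence every mapping class group, and every hierarchically hyperbolic group, acts metrically properly and coboundedly on a complete space with an equivariant consistent convex bicombing. For general complete spaces we answer the question in the negative: there is one with a conical bicombing and no convex bicombing.
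\end{abstract}

\maketitle

\section{Introduction}
Let $(X,d)$ be a metric space. A \emph{bicombing} $\sigma$ on $X$ assigns to each pair $x,y\in X$ a constant speed geodesic $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$. It is \emph{conical} if
\begin{equation}\label{eq:conical}
 d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)d(x,x')+t\,d(y,y')
\end{equation}
for all $x,y,x',y'\in X$ and $t\in[0,1]$, and \emph{convex} if the left-hand side is always a convex function of $t$. It is \emph{consistent} if $\sigma_{pq}(\lambda)=\sigma_{xy}((1-\lambda)s+\lambda t)$ whenever $p=\sigma_{xy}(s)$ and $q=\sigma_{xy}(t)$. We allow $s>t$, so that consistency includes reversibility. It is \emph{equivariant} under a group $G$ of isometries if $g\circ\sigma_{xy}=\sigma_{gx,gy}$ for all $g\in G$. Complete spaces with a consistent convex bicombing generalize Hadamard spaces and, like them, have a visual boundary \cite[Theorem 1.4]{DL}.

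Every injective metric space has a conical bicombing which is equivariant under all isometries \cite[Proposition 3.8]{Lang}. D.~Descombes and U.~Lang asked whether a conical bicombing can be replaced by a consistent convex one; see \cite[p.~368]{DL} and \cite[Section 1.2]{Basso}, where the question is recorded for proper spaces. They found a convex bicombing when $X$ is proper, and showed that it is unique, consistent and equivariant if $X$ also has finite combinatorial dimension. This covers hyperbolic groups \cite{DL} and Helly groups \cite{HO}. For proper spaces of any dimension, G.~Basso \cite[Theorem 1.4]{Basso} obtained a consistent bicombing, equivariant if $X$ is injective, for which the distance between two geodesics \emph{of equal length} is convex.

These results do not reach mapping class groups. In genus at least three, such groups have no metrically proper cobounded action on a Hadamard space \cite{KL,Bridson}. T.~Haettel, N.~Hoda and H.~Petyt \cite{HHP} proved that they do have such an action on an injective space, but their construction gives neither local compactness nor finite dimension. To our knowledge, the conical bicombing obtained in this way and the quasi-geodesic bicombings of \cite{DMS,Durham} were the best available. Our main result (Theorem~\ref{thm:main}) gives an equivariant consistent convex bicombing on the ultrapower of every injective space. It settles the problem for mapping class groups and for all hierarchically hyperbolic groups (Corollary~\ref{cor:groups}). We also show that the question of Descombes and Lang has a negative answer in the class of complete spaces (Theorem~\ref{thm:example}).

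Our method takes a cue from M.~Ba\v{c}\'ak and L.~Kovalev \cite{BK}. They built Lipschitz retractions of finite subset spaces by letting all pairs of points attract each other with unit force and stopping this nonexpansive flow at the first collision. We use two loosely analogous processes, in discrete time. First we shrink a family of balls at unit speed and stop each ball when it becomes tangent to another. This defines a Lipschitz retraction from measures to points, which is canonical and constant along rays. Then we use this retraction to run a nonexpansive flow on a power of $X$, in which points attract each other over a wide range of scales. As in \cite{BK}, the distance between two points is controlled by pairing their elementary moves. The nearest neighbor version of the second flow, used in \cite{DL,Basso}, can only compare curves run on the same time grid. The long range attraction allows us to compare curves at all relative speeds.

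Finally, we point out that the spaces in Corollary~\ref{cor:groups} are complete and separable, but we do not claim that they are proper. When the injective space is itself proper, it coincides with its ultrapower.

\section{Preliminaries}
We collect the facts that will be needed. For background on injective spaces we refer to~\cite{Lang}.

A metric space $X$ is \emph{injective} if every $1$-Lipschitz map from a subset of a metric space into $X$ has a $1$-Lipschitz extension to the whole space. Such a space is complete and \emph{hyperconvex} \cite{AP}: any family of closed balls $B(z_i,r_i)$ with $r_i+r_j\ge d(z_i,z_j)$ for all $i,j$ has a common point.

Let a group $G$ act on $X$ by isometries and fix $o\in X$. The action is \emph{metrically proper} if $\{g\in G\colon d(o,go)\le r\}$ is finite for every $r$. It is \emph{cobounded} if, for some $C$, every point of $X$ lies within distance $C$ of the orbit $Go$.

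\begin{thm}\label{thm:hhp}
Every hierarchically hyperbolic group, and in particular the mapping class group of every surface of finite type, acts metrically properly and coboundedly on an injective metric space.
\end{thm}
\begin{proof}
See \cite{HHP}. The space is the injective hull of the group, equipped with the metric from \cite[Theorem A]{HHP}.
\end{proof}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. The \emph{ultrapower} $X^\omega$ consists of the bounded sequences in $X$, with the distance $\lim_\omega d(x_n,y_n)$, where sequences at distance zero are identified. It is complete and contains $X$ as the set of constant sequences. Isometries of $X$ act on it termwise.

Convexity and consistency will be obtained together from the following observation.

\begin{lem}\label{lem:joint}
Let $\sigma$ be a bicombing such that $(t,t')\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t'))$ is convex on $[0,1]^2$ for all $x,y,x',y'$. Then $\sigma$ is convex and consistent.
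\end{lem}
\begin{proof}
Restriction to the diagonal gives convexity. If $p=\sigma_{xy}(s)$ and $q=\sigma_{xy}(t)$, then $\lambda\mapsto d(\sigma_{pq}(\lambda),\sigma_{xy}((1-\lambda)s+\lambda t))$ is convex, nonnegative and zero at both ends of $[0,1]$. Hence it vanishes.
\end{proof}

The ranges of attraction will form the standard F{\o}lner sets in the multiplicative group of rational numbers. Let $p_1<p_2<\cdots$ be the primes and put
\begin{equation*}
 A_n:=\{\pm p_1^{e_1}\cdots p_n^{e_n}\colon 0\le e_1,\dots,e_n<n\},\qquad
 c_s:=\frac{s^{-2}}{\sum_{s'\in A_n}(s')^{-2}},\quad s\in A_n.
\end{equation*}
The set $A_n$ is symmetric and contains $1$, and $c_{-s}=c_s$. If $a=\pm p_1^{k_1}\cdots p_m^{k_m}$ is a nonzero rational number, then $|A_n\cap aA_n|/|A_n|=\prod_i(1-|k_i|/n)$ for large $n$. Therefore
\begin{equation}\label{eq:folner}
 N_n(a):=|\{s\in A_n\colon as\notin A_n\}|=|\{s\in A_n\colon s/a\notin A_n\}|=o(|A_n|).
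\end{equation}
We will also use the discrete maximum principle.

\begin{lem}\label{lem:max}
Let $I\subset\Z$ be finite and $\varphi\colon\Z\to\R$. Assume that $\varphi(i)\le\sum_{s\in A_n}c_s\varphi(i+s)$ for $i\in I$, and that $\varphi\le0$ on $(I+A_n)\setminus I$. Then $\varphi\le0$ on $I$.
\end{lem}
\begin{proof}
Otherwise let $i$ be the largest point of $I$ at which the positive maximum of $\varphi|_I$ is attained. Then $\varphi(i+s)\le\varphi(i)$ for all $s\in A_n$, strictly for $s=1$. This contradicts the assumption.
\end{proof}

\section{The existence of equivariant convex bicombings}
Let $\prob(X)$ be the set of finitely supported probability measures on $X$. We begin with a retraction of $\prob(X)$ onto $X$. Maps with properties (i) and (ii) below are known as contracting barycenter maps; see \cite[Section 2]{Basso} and the references there. The additional property (iii) says that the retraction is \emph{sunny}, a notion from Banach space theory \cite{Bruck,Reich}. Retractions obtained by decreasing radii go back to A.~Dress \cite{Dress}; see also \cite{Lang}. We obtain (iii) by decreasing all radii at the same speed, as in the progressive filling procedure of fair allocation.

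\begin{lem}\label{lem:beta}
Let $X$ be an injective metric space. There is a map $\beta\colon\prob(X)\to X$ such that
\begin{itemize}
 \item[(i)] $\beta(\delta_x)=x$ for every $x\in X$;
 \item[(ii)] $d\bigl(\beta(\sum_k\lambda_k\delta_{x_k}),\beta(\sum_k\lambda_k\delta_{y_k})\bigr)\le\sum_k\lambda_kd(x_k,y_k)$ for every finite probability vector $(\lambda_k)$ and all $x_k,y_k\in X$;
 \item[(iii)] $\beta\bigl(\lambda\mu+(1-\lambda)\delta_{\beta(\mu)}\bigr)=\beta(\mu)$ for all $\mu\in\prob(X)$ and $\lambda\in[0,1]$;
 \item[(iv)] $\beta(g_*\mu)=g\beta(\mu)$ for all $\mu\in\prob(X)$ and every isometry $g$ of $X$.
\end{itemize}
\end{lem}
\begin{proof}
For $\mu\in\prob(X)$ put $f_\mu(z):=\int d(y,z)\,d\mu(y)$, and let $\Delta_\mu$ be the diameter of the support of $\mu$. The \emph{slack} of a pair $(\mu,x)$, where $x\in X$, is the function
\begin{equation*}
 v(z):=f_\mu(z)-d(x,z),\qquad z\in X.
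\end{equation*}
We call $x$ an \emph{$\eps$-center} of $\mu$ if $v\ge0$ and every $z\in X$ has a \emph{partner} $z'\in X$, meaning that
\begin{equation}\label{eq:partner}
 d(z,x)+d(x,z')\le d(z,z')+\eps\qquad\text{and}\qquad v(z')\le v(z)+\eps.
\end{equation}
A \emph{center} is a point which is an $\eps$-center for every $\eps>0$. For an $\eps$-center, the triangle inequality and $v\ge0$ give
\begin{equation}\label{eq:slack}
 v(z)\le f_\mu(x)\le\int f_\mu\,d\mu\le\Delta_\mu,\qquad z\in X.
\end{equation}

\textbf{Step 1.} We construct an $\eps$-center by shrinking the balls $B(z,f_\mu(z))$. Put $h:=\eps/2$ and $r_0:=f_\mu$. Given $r_k\colon X\to\R$, say that $z$ is \emph{stopped at time $k$} if
\begin{equation}\label{eq:stop}
 r_k(z)+r_k(z')<d(z,z')+2h\qquad\text{for some }z'\in X.
\end{equation}
Define $r_{k+1}(z):=r_k(z)$ if $z$ is stopped at time $k$, and $r_{k+1}(z):=r_k(z)-h$ otherwise. Since the radii do not increase, a stopped point stays stopped. Moreover,
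\begin{equation}\label{eq:admissible}
 r_k(z)+r_k(z')\ge d(z,z'),\qquad z,z'\in X,
\end{equation}
for every $k$. For $k=0$ this is the triangle inequality. At a later step the left-hand side decreases by at most $2h$, and only if it was at least $d(z,z')+2h$. In particular $r_k\ge0$.

The process ends in finite time. Indeed, fix $y$ in the support of $\mu$. If $z$ is not stopped at time $k$, then $r_k(z)=r_0(z)-kh$, and so
\begin{equation*}
 d(z,y)+2h\le r_k(z)+r_k(y)\le d(z,y)+2\Delta_\mu-kh.
\end{equation*}
Thus every point is stopped at any time $K\ge2\Delta_\mu/h$. By \eqref{eq:admissible} and hyperconvexity there is $x\in X$ with $d(x,z)\le r_K(z)$ for all $z$. Then $d(x,\cdot)\le r_k$ for all $k$, and in particular $v\ge0$.

Given $z$, let $k$ be the first time at which $z$ is stopped, and take $z'$ from \eqref{eq:stop}. The first inequality in \eqref{eq:partner} follows at once. We also have $v(z)\ge r_0(z)-r_k(z)=kh$ and
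\begin{equation*}
 d(x,z')\ge d(z,z')-r_k(z)>r_k(z')-2h\ge r_0(z')-kh-2h.
\end{equation*}
Hence $v(z')<kh+2h\le v(z)+\eps$, and $x$ is an $\eps$-center.

\textbf{Step 2.} Let $x$ be an $\eps$-center of $\mu$ and $x'$ an $\eps$-center of $\nu$, and put $\theta:=\sup_X|f_\mu-f_\nu|$. We claim that
\begin{equation}\label{eq:stable}
 d(x,x')\le\theta+\frac{\Delta_\mu}{m}+(m+1)\eps\qquad\text{for every }m\in\N.
\end{equation}
Let $(\mu_k,x_k)$ stand for $(\mu,x)$ when $k$ is even and for $(\nu,x')$ when $k$ is odd, and let $v_k$ be the slack of this pair. Put $z_0:=x'$, and let $z_{k+1}$ be a partner of $z_k$ with respect to $(\mu_k,x_k)$. Set
\begin{equation*}
 b_k:=d(z_k,x_k)-d(z_k,x_{k+1}),
\end{equation*}
so that $b_0=d(x,x')$. By the first inequality in \eqref{eq:partner},
\begin{equation*}
 d(z_{k+1},x_{k+1})\ge d(z_k,z_{k+1})-d(z_k,x_{k+1})\ge d(z_{k+1},x_k)+b_k-\eps.
\end{equation*}
Since $x_{k+2}=x_k$, this says $b_{k+1}\ge b_k-\eps$. Therefore $b_k\ge d(x,x')-k\eps$. By the second inequality in \eqref{eq:partner}, for $0\le k<m$ we get
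\begin{equation*}
 v_{k+1}(z_{k+1})\le v_k(z_{k+1})+\theta-b_{k+1}\le v_k(z_k)+\theta-d(x,x')+(m+1)\eps.
\end{equation*}
Sum over $k$ and use $v_m(z_m)\ge0$ together with the bound $v_0(z_0)\le\Delta_\mu$ from \eqref{eq:slack}. This gives \eqref{eq:stable}.

\textbf{Step 3.} By \eqref{eq:stable} with $\nu=\mu$, any choice of $\frac1k$-centers of $\mu$, for $k\in\N$, is a Cauchy sequence. Its limit $x$ has nonnegative slack. If $x$ lies at distance $\rho$ from an $\eps$-center, then the same partners show that $x$ is an $(\eps+2\rho)$-center. Thus $x$ is a center. Letting $\eps\to0$ and then $m\to\infty$ in \eqref{eq:stable}, we see that $\mu$ has exactly one center, which we denote by $\beta(\mu)$, and that
\begin{equation*}
 d(\beta(\mu),\beta(\nu))\le\sup\nolimits_X|f_\mu-f_\nu|.
\end{equation*}
This implies (ii), and uniqueness implies (iv). The pair $(\delta_x,x)$ has zero slack and $x$ is a partner of every point, which gives (i). Finally, if $(\mu,x)$ has slack $v$, then $(\lambda\mu+(1-\lambda)\delta_x,x)$ has slack $\lambda v$. Partners for the first pair are therefore partners for the second, and (iii) follows.
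\end{proof}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $X$ be an injective metric space. Then $X^\omega$ has a consistent convex bicombing which is equivariant under the isometry group of $X$.
\end{thm}
\begin{proof}
The proof has four steps. Throughout, $\beta$ is the map from Lemma~\ref{lem:beta}.

\textbf{Step 1.} Fix $n\in\N$ and write $A:=A_n$, $R:=\max A$ and $L=L_n:=2nR$. Given $x,y\in X$, consider the configurations $u=(u_i)_{i\in\Z}$ in $X$ with $u_i=x$ for $i\le0$ and $u_i=y$ for $i\ge L$. They form a copy of $X^{L-1}$, on which we define
\begin{equation*}
 (Tu)_i:=\beta\Bigl(\sum_{s\in A}c_s\delta_{u_{i+s}}\Bigr),\qquad 0<i<L.
\end{equation*}
By (ii) we have $d((Tu)_i,(Tu')_i)\le\sum_sc_sd(u_{i+s},u'_{i+s})$. The weights $w_i:=(L+R)^2-i^2$ are positive for $-R<i<L+R$, and
\begin{equation*}
 \sum_{s\in A}c_sw_{i+s}=w_i-\sum_{s\in A}c_ss^2\le w_i-1\le\bigl(1-(L+R)^{-2}\bigr)w_i .
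\end{equation*}
Hence $T$ is a strict contraction for the complete metric $\max_{0<i<L}d(u_i,u_i')/w_i$. Its iterates converge to a unique fixed point $u=u^n(x,y)$. By (iv) and uniqueness, $u^n(gx,gy)=g\,u^n(x,y)$ for every isometry $g$.

By (i) and (ii), the function $i\mapsto d(u_i,x)-\frac{i+R}{L}d(x,y)$ satisfies the hypotheses of Lemma~\ref{lem:max} with $I=\{1,\dots,L-1\}$. The same argument applies at the other end. We obtain
\begin{equation}\label{eq:ends}
 d(u_i,x)\le\frac{i+R}{L}\,d(x,y),\qquad d(u_i,y)\le\frac{L-i+R}{L}\,d(x,y),\qquad 0\le i\le L.
\end{equation}
For $k\ge1$, consider next $i\mapsto d(u_i,u_{i+k})-\frac{k+R}{L}d(x,y)$. By \eqref{eq:ends}, this function is nonpositive for $i\le0$ and for $i\ge L-k$. By (ii), it satisfies the mean value inequality of Lemma~\ref{lem:max} at all other $i$. Consequently,
\begin{equation}\label{eq:lip}
 d(u_i,u_j)\le\Bigl(\frac{|i-j|}{L}+\frac1{2n}\Bigr)d(x,y),\qquad i,j\in\Z.
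\end{equation}
If $u'=u^n(x',y')$, one more application of (ii) and Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:nonexp}
 d(u_i,u'_i)\le\max\bigl(d(x,x'),d(y,y')\bigr),\qquad i\in\Z.
\end{equation}

\textbf{Step 2.} We now compare two fixed points $u=u^n(x,y)$ and $u'=u^n(x',y')$ at a prescribed ratio of speeds. Put $D_n(i,j):=d(u_i,u'_j)$. For a rational number $a\neq0$, define a measure on $\Z^2$ by
\begin{equation}\label{eq:pi}
 \pi:=\sum_{s\in A,\ as\in A}s^{-2}\delta_{(s,as)}
 +\sum_{s\in A,\ as\notin A}s^{-2}\delta_{(s,0)}
 +\sum_{s\in A,\ s/a\notin A}a^2s^{-2}\delta_{(0,s)}.
\end{equation}
Its first marginal gives mass $s^{-2}$ to each $s\in A$, and its second marginal gives mass $a^2s^{-2}$ to each $s\in A$. In both cases any remaining mass is at $0$. Let $\bar\pi$ be $\pi$ divided by its total mass. For $0<i<L$ we then have
\begin{equation*}
 \sum_{e=(e_1,e_2)}\bar\pi(e)\,\delta_{u_{i+e_1}}=\lambda\sum_{s\in A}c_s\delta_{u_{i+s}}+(1-\lambda)\delta_{u_i}
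\end{equation*}
with some $\lambda\in(0,1]$. By (iii), the map $\beta$ takes this measure to $u_i$. Likewise it takes $\sum_e\bar\pi(e)\delta_{u'_{j+e_2}}$ to $u'_j$ for $0<j<L$. The value of $\lambda$ may be different here, which is why we need (iii). Now (ii) yields
\begin{equation}\label{eq:coupling}
 \sum_e\pi(e)\bigl[D_n(i+e_1,j+e_2)-D_n(i,j)\bigr]\ge0,\qquad 0<i,j<L.
\end{equation}

\textbf{Step 3.} Let $x,y\in X^\omega$ be represented by $(x_n)$ and $(y_n)$. For $t\in[0,1]$, let $\sigma_{xy}(t)\in X^\omega$ be represented by the sequence
\begin{equation*}
 \bigl(u^n(x_n,y_n)_{\lfloor tL_n\rfloor}\bigr)_{n\in\N}.
\end{equation*}
This sequence is bounded by \eqref{eq:lip}, and its class does not depend on the representatives by \eqref{eq:nonexp}. The curve $\sigma_{xy}$ runs from $x$ to $y$ and is $d(x,y)$-Lipschitz by \eqref{eq:lip}, so it is a constant speed geodesic. Thus $\sigma$ is a bicombing. By Step 1, it is equivariant under the isometries of $X$.

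Fix $x,y,x',y'\in X^\omega$ and put $D(t,t'):=d(\sigma_{xy}(t),\sigma_{x'y'}(t'))$. Let $D_n$ be the function of Step 2 formed with the $n$-th terms of representing sequences. By definition, $D(t,t')=\lim_\omega D_n(\lfloor tL_n\rfloor,\lfloor t'L_n\rfloor)$. Applying this on a fine finite net of $[0,1]^2$ and using \eqref{eq:lip}, we get
\begin{equation}\label{eq:uniform}
 \lim_\omega\ \max_{0\le i,j\le L_n}\bigl|D_n(i,j)-D(i/L_n,j/L_n)\bigr|=0.
\end{equation}

\textbf{Step 4.} In view of Lemma~\ref{lem:joint}, it remains to show that $D$ is convex on $[0,1]^2$. We use a test function, as is customary for monotone approximation schemes \cite{BS}. Suppose that $D$ is not convex. Since $D$ is continuous, there are a point $P$, a rational $a\ne0$ and $\rho>0$ such that $P_\pm:=P\pm\rho(1,a)\in(0,1)^2$ and
\begin{equation*}
 \alpha:=D(P)-\tfrac12\bigl(D(P_+)+D(P_-)\bigr)>0.
\end{equation*}
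Write the points of the plane as $P+\tau(1,a)+\zeta(0,1)$. Let $\ell$ be the affine function of $\tau$ with $\ell(\pm\rho)=D(P_\pm)$, and put
\begin{equation*}
 q:=\ell(\tau)-\eta\tau^2+M\zeta^2,\qquad\eta:=\frac{\alpha}{2\rho^2},
\end{equation*}
where $M>0$ is still to be chosen. Then $D-q$ equals $\alpha$ at $P$ and $\alpha/2$ at $P_\pm$. Choose $\kappa>0$ so small that the parallelogram $\Pi:=\{|\tau|\le\rho,\ |\zeta|\le\kappa\}$ lies in $(0,1)^2$ and $D-\ell+\eta\tau^2<\alpha$ on its sides $\tau=\pm\rho$. Then choose $M$ so large that $D-q<\alpha$ on the other two sides. By compactness there is $\xi>0$ such that $D-q<\alpha-\xi$ at all points of $\Pi$ within distance $\xi$ of $\partial\Pi$.

Maximize $D_n(i,j)-q(i/L,j/L)$ over the integer pairs with $(i/L,j/L)\in\Pi$. By \eqref{eq:uniform}, for $\omega$-almost every $n$ the maximum is attained at a pair for which $(i/L,j/L)$ is at distance greater than $\xi$ from $\partial\Pi$. Every $e$ in the support of $\pi$ has $|e|/L\le\sqrt2R/L<1/n$. So, for $\omega$-almost every $n$ and all such $e$,
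\begin{equation*}
 D_n(i+e_1,j+e_2)-D_n(i,j)\le q\Bigl(\frac{i+e_1}{L},\frac{j+e_2}{L}\Bigr)-q\Bigl(\frac iL,\frac jL\Bigr).
\end{equation*}
Insert this in \eqref{eq:coupling}. The terms linear in $e$ cancel, because $\pi$ is invariant under $e\mapsto-e$. We are left with
\begin{equation*}
 0\le\sum_e\pi(e)\bigl[-\eta e_1^2+M(e_2-ae_1)^2\bigr].
\end{equation*}
Each atom in the first, second and third sum of \eqref{eq:pi} contributes $-\eta$, $-\eta+Ma^2$ and $Ma^2$, respectively. Hence
\begin{equation*}
 0\le-\eta|A_n|+2Ma^2N_n(a)
\end{equation*}
for $\omega$-almost every $n$. This contradicts \eqref{eq:folner} and finishes the proof.
\end{proof}

Passing to the ultrapower costs nothing for the group actions in question.

\begin{cor}\label{cor:groups}
Let $G$ be a group acting metrically properly and coboundedly on an injective metric space. Then $G$ acts metrically properly and coboundedly on a complete separable metric space with a $G$-equivariant consistent convex bicombing. This applies to all hierarchically hyperbolic groups, and in particular to mapping class groups of surfaces of finite type.
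\end{cor}
\begin{proof}
Let $X$ be the injective space, and let $o\in X$ and $C$ be as in the definition of coboundedness. The action on $X^\omega$ is metrically proper, since this depends only on the orbit $Go$. Given a bounded sequence $(x_n)$ in $X$, choose $g_n\in G$ with $d(x_n,g_no)\le C$. The elements $g_n$ lie in a finite set, so they are equal to a single $g$ for $\omega$-almost every $n$. Hence every point of $X^\omega$ lies within distance $C$ of $Go$.

Let $\sigma$ be the bicombing from Theorem~\ref{thm:main}. Take the smallest subset of $X^\omega$ which contains $Go$ and is closed under $(x,y)\mapsto\sigma_{xy}(t)$ for all rational $t\in[0,1]$. It is $G$-invariant, and it is countable because $G$ is. By \eqref{eq:conical}, its closure contains $\sigma_{xy}$ whenever it contains $x$ and $y$, and so is the required space. The last assertion follows from Theorem~\ref{thm:hhp}.
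\end{proof}

\section{A complete space without convex bicombings}
We now show that a conical bicombing on a complete space cannot always be improved within that space. In particular, properness cannot be replaced by completeness in \cite[Theorem 1.1]{DL}. The example combines two known phenomena. A convex subset of $L^1$ with a nonaffine isometry has several convex bicombings, whereas finite-dimensional spaces have at most one; see \cite{DL} and the discussion of G.~Schechtman's example in \cite[Section 1.1]{Basso}.

\begin{thm}\label{thm:example}
There is a bounded, complete and separable metric space which has a conical bicombing but no convex bicombing.
\end{thm}
\begin{proof}
\textbf{Step 1.} Let $Z\subset L^1(0,1)$ be the convex set of nonincreasing functions with values in $[0,1]$, and write $\|\cdot\|$ for the $L^1$ norm. For $a\in Z$ define $a^\dagger\in Z$ by $a^\dagger(r):=|\{a>r\}|$. Up to a null set, the subgraph of $a^\dagger$ is the mirror image of the subgraph of $a$ in the diagonal. Hence $a\mapsto a^\dagger$ is an isometric involution of $Z$, and
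\begin{equation*}
 \tau_{ab}(t):=\bigl((1-t)a^\dagger+tb^\dagger\bigr)^\dagger
\end{equation*}
is a conical bicombing on $Z$. For $s\in[0,1]$ let $\chi_s$ be the indicator function of $(0,s)$. Since $\chi_s^\dagger$ is the constant $s$, we have $\tau_{\chi_s\chi_{s'}}(t)=\chi_{(1-t)s+ts'}$.

Let $Z_k$ consist of the functions in $Z$ which are constant on each interval $(\frac{j-1}{k},\frac jk)$. Averaging over these intervals is a $1$-Lipschitz retraction $E_k\colon Z\to Z_k$, and $\|E_ka-a\|\le1/k$ for $a\in Z$. Define
\begin{equation*}
 X:=\bigl\{(a_k)_{k\in\N}\colon a_k\in Z_k\text{ for all }k,\text{ and }a_k\to\chi_s\text{ for some }s\in[0,1]\bigr\},
\end{equation*}
with the metric $d(a,b):=\sup_k\|a_k-b_k\|$. This is a bounded closed subset of the separable Banach space of convergent sequences in $L^1(0,1)$. Put
\begin{equation*}
 \sigma_{ab}(t):=\bigl(E_k\tau_{a_kb_k}(t)\bigr)_{k\in\N}.
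\end{equation*}
If $a_k\to\chi_s$ and $b_k\to\chi_{s'}$, this sequence converges to $\chi_{(1-t)s+ts'}$, and so belongs to $X$. The curve $\sigma_{ab}$ is $d(a,b)$-Lipschitz and joins $a$ to $b$. Inequality \eqref{eq:conical} passes from $\tau$ to $\sigma$. Thus $\sigma$ is a conical bicombing on $X$.

\textbf{Step 2.} Suppose that $X$ has a convex bicombing, and let $\gamma$ be its geodesic from $(0,0,\dots)$ to $(1,1,\dots)$. Then $\gamma$ has unit speed, and $t\mapsto d(\gamma(t),z)$ is convex for every $z\in X$. Fix $k$ and let $a(t)\in Z_k$ be the $k$-th term of $\gamma(t)$. From $\|a(t)\|\le t$ and $\|1-a(t)\|\le1-t$ we get $\int a(t)=t$. We claim that $a(t)$ is the constant function $t$.

If not, the continuous function $\varphi(t):=\int\max(a(t)-t,0)$ has a positive maximum. Let $t_0$ be the largest point where it is attained; then $0<t_0<1$. Put $I:=\{a(t_0)>t_0\}$, and choose a constant $c$ with $t_0<c<\min_Ia(t_0)$. Because $Z_k$ is finite-dimensional, we have $a(t)>c$ on $I$ and $a(t)<c$ off $I$ for all $t$ near $t_0$.

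Let $z\in X$ be obtained from $\gamma(t_0)$ by replacing its $k$-th term with the constant $c$. All other terms of $\gamma(t)$ and $z$ are at distance at most $|t-t_0|$, while $\|a(t_0)-c\|>0$. Therefore, for $t$ near $t_0$,
\begin{equation*}
 d(\gamma(t),z)=\|a(t)-c\|=2\int_I(a(t)-c)+c-t.
\end{equation*}
It follows that $\psi(t):=\int_I(a(t)-t)$ is convex near $t_0$. Since $\psi\le\varphi\le\varphi(t_0)=\psi(t_0)$, the function $\psi$ is constant near $t_0$, and then so is $\varphi$. This contradicts the choice of $t_0$ and proves the claim.

Thus every term of $\gamma(\frac12)$ is the constant function $\frac12$. Such a sequence does not converge to any $\chi_s$, so $\gamma(\frac12)\notin X$, a contradiction.
\end{proof}

\begin{rem}[The role of injectivity]
The proof of Theorem~\ref{thm:main} uses only completeness and properties (i)--(iv) of Lemma~\ref{lem:beta}. It therefore applies to any complete space with such a barycenter map. If (iv) holds only for a subgroup of the isometry group, the resulting bicombing is equivariant under that subgroup.
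\end{rem}

\begin{rem}[Open questions]
Several questions remain. Does every injective space itself, rather than its ultrapower, have a consistent convex bicombing which is equivariant under all isometries? Does Corollary~\ref{cor:groups} hold for every group acting metrically properly and coboundedly on a complete space with an equivariant conical bicombing? For mapping class groups, can the space in Corollary~\ref{cor:groups} be chosen proper, or uniquely geodesic?
\end{rem}

\end{document}
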